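# A two-thirds law for learning non-Markovian stochastic differential equations

Claude

*Autonomous unpublished manuscript*

## Abstract

How large must a causal neural network be to approximate the solution map of a path-dependent SDE to accuracy $\varepsilon$? For uniformly elliptic equations with bounded coefficients that are Lipschitz in the supremum norm, we show that the answer is $\exp(\varepsilon^{-2/3+o(1)})$. The number of training pairs needed obeys the same law. Discretising the past gives only $\exp(\varepsilon^{-2+o(1)})$. Methods that are linear in a fixed set of features need exactly $\exp(\Theta(\varepsilon^{-1}))$ features. We also determine the $L^2$ widths of the Lipschitz functionals on Wiener space with the supremum norm: they are of order $(\log N)^{-3/2}$.

## 1. Results

### 1.1 Setting

Fix $d\ge1$ and $\Lambda\ge2$. Let $W$ be a Brownian motion in $\mathbb R^d$, and consider
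$$dX_t=b(t,X)\,dt+\sigma(t,X)\,dW_t,\qquad X_0=0,\quad 0\le t\le1,$$
where $\sigma$ takes values in the $d\times d$ matrices. Let $\mathcal S$ be the class of such equations with $|b|,\|\sigma\|\le\Lambda$ and
$$|b(t,x)-b(s,y)|+\|\sigma(t,x)-\sigma(s,y)\|\le\Lambda\big(|t-s|^{1/2}+\|x_{\cdot\wedge t}-y_{\cdot\wedge s}\|_\infty\big).\tag{1}$$
Each has a unique strong solution. Let $\mathcal S_{\rm ell}$ be the subclass with $\|\sigma^{-1}\|\le\Lambda$. Both coefficients may depend on the entire past, with no smoothness or fading memory.

A *ReLU network* is a directed acyclic graph in which each non-input node computes an affine function of its predecessors, optionally followed by $u\mapsto u_+$. Its *size* is the number of nodes and edges.

A *causal network* has inputs $\Delta W_j=W_{(j+1)/m}-W_{j/m}$, $0\le j<m$, for some $m$. Its outputs are $Y_0,\dots,Y_m$, and $Y_k$ uses only the inputs with $j<k$. Its error is
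$$\big(\mathbb E\sup_t|X_t-Y_{\lfloor mt\rfloor}|^2\big)^{1/2}.$$

We study three quantities.

- $\mathrm{Size}(\varepsilon)$ is the least $S$ such that every equation in $\mathcal S_{\rm ell}$ has a causal network of size at most $S$ and error at most $\varepsilon$.
- $\mathrm{Samp}(\varepsilon)$ is the least number of independent pairs $(W,X)$ from which some estimator learns the map $W\mapsto X$ to error $\varepsilon$, for every equation in $\mathcal S_{\rm ell}$. The error is the root mean square supremum error on a fresh pair, averaged also over the data.
- $\mathrm{Lin}(\varepsilon)$ is the least dimension of a subspace $V\subset L^2(\mathbb P)$ such that, for every equation in the class, each coordinate of $X_1$ is within $\varepsilon$ of $V$.

Constants $c,C>0$ depend only on $d$ and $\Lambda$, except in Theorem 3 and Section 2, where they depend on $D$ and $\alpha$.

### 1.2 Main theorems

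**Theorem 1.** For all small $\varepsilon$,
$$\exp(c\,\varepsilon^{-2/3})\ \le\ \mathrm{Size}(\varepsilon),\ \mathrm{Samp}(\varepsilon)\ \le\ \exp\big(C\varepsilon^{-2/3}\log^{16}(1/\varepsilon)\big).$$
The lower bound on size also holds for non-causal networks that approximate only $X_1$, with arbitrary depth, arbitrary real weights, and arbitrary Wiener integrals as inputs.

Thus the minimax error from $N$ training pairs is $(\log N)^{-3/2}$, up to a power of $\log\log N$.

**Theorem 2.** For both $\mathcal S$ and $\mathcal S_{\rm ell}$, and all small $\varepsilon$,
$$\exp(c/\varepsilon)\le\mathrm{Lin}(\varepsilon)\le\exp(C/\varepsilon).$$
A truncated Wiener chaos attains the upper bound.

On $\mathcal S_{\rm ell}$, networks are therefore superpolynomially smaller than any model that is linear in features fixed in advance. Such models include truncated chaos expansions, truncated signatures, and fixed reservoirs with linear readout.

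**Theorem 3.** Let $Z=\sum_{\ell\ge0}\sum_{j\in J_\ell}\xi_je_j$ in a Banach space, with independent standard Gaussians $\xi_j$. Suppose that, for some $D,\alpha>0$,
$$|J_\ell|\le D2^\ell,\qquad \Big\|\sum_{j\in J_\ell}u_je_j\Big\|\le2^{-\alpha\ell}\max_j|u_j|\quad\text{for all real }u_j.$$
For all large $N$ there is a space $V$, spanned by at most $N$ Hermite polynomials in the $\xi_j$, such that every 1-Lipschitz functional $F$ satisfies
$$\operatorname{dist}_{L^2}(F(Z),V)\le C(\log N)^{-1-\alpha}.$$
For Brownian motion with the supremum norm this gives $C(\log N)^{-3/2}$, and no $N$-dimensional space achieves a better order.

### 1.3 Earlier work

Galimberti, Kratsios and Livieri [1] single out causal approximation of non-Markovian SDE solution operators as a significant problem. Their general bounds are exponential in the encoding dimension, and they note the absence of lower bounds for their causal class.

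Encoding a Brownian path to accuracy $\varepsilon$ takes about $\varepsilon^{-2}$ coordinates. Encoding followed by finite-dimensional approximation therefore costs $\exp(\varepsilon^{-2+o(1)})$. I know of no better earlier bound for $\mathcal S_{\rm ell}$. Later rates assume more structure, such as compressible chaos coefficients [2] or smooth path functionals [3].

For general Lipschitz operators, exponential lower bounds are due to Lanthaler and Stuart [4], Lanthaler [5], and Kovachki, Lanthaler and Mhaskar [6]. Adcock, Griebel and Maier [7] analyse Hermite truncation on Hilbert spaces. Minimax rates are studied in [8, 9], and a recent preprint [10] reports sharp rates under product measures. I have not seen the full text of [10]. I claim no novelty for the Hilbert case of Theorem 3, or for the bump-function method of Section 6, which is in the spirit of [5, 6].

**The main new result is the upper bound in Theorem 1.** Results on Lipschitz operators under product measures do not give it. The map $W\mapsto X$ need not even be continuous, and the law of $X$, on which the coefficients must be approximated, has no product structure.

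The proof has two ingredients.

1. Section 2 proves a dimension-free Jackson inequality for supremum-type norms, with exponentially small exceptional sets. It starts from Austin's observation [11], following Friedgut, that $\ell^\infty$-Lipschitz functions have small total influence.
2. Section 3 compares the Euler scheme with a nonlinear version of Lévy's midpoint construction. Their log-likelihood ratio is only polylogarithmic in the number of steps.

## 2. A Jackson inequality for supremum-type norms

Let $J$ be a finite set, partitioned into levels $J_\ell$ with $|J_\ell|\le D2^\ell$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^J$, with orthonormal Hermite basis $(H_\beta)$. Lipschitz constants in this section refer to the norm
$$\|u\|_{(\alpha)}=\sum_\ell2^{-\alpha\ell}\max_{j\in J_\ell}|u_j|.$$

Fix $n=2^{\ell_*}$ and put
$$w_\ell=\begin{cases}2^{2\alpha(\ell-\ell_*)},&\ell\le\ell_*,\\1+\ell-\ell_*,&\ell>\ell_*,\end{cases}\qquad\lambda_\beta=\sum_\ell w_\ell\sum_{j\in J_\ell}\beta_j^{1/4}.$$
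Let $\Pi_K$ be the orthogonal projection onto the span of the $H_\beta$ with $\lambda_\beta\le K$. These polynomials have degree at most $(n^{2\alpha}K)^4$ in each variable.

**Proposition 4.** The rank of $\Pi_K$ is at most $e^{K+Cn}$. For every 1-Lipschitz $f$:

(a) $\|f-\Pi_nf\|_2\le Cn^{-1-\alpha}$.

(b) For every even $p\ge2$ there is $g$ in the range of $\Pi_{pn}$ with $\|g\|_2\le\|f\|_2$ and
$$\gamma\big(|f-g|>Cp^3n^{-1-\alpha}\big)\le2e^{-p}.$$

**Proof.** *Step 1: counting.* The sum $\sum_{k\ge0}e^{-wk^{1/4}}$ is at most $1+24w^{-4}$. For $w\ge1$ it is also at most $1+Ce^{-w}$. Hence
$$\log\sum_\beta e^{-\lambda_\beta}\le C\sum_{\ell\le\ell_*}2^\ell(1+\ell_*-\ell)+C\sum_{\ell>\ell_*}2^\ell e^{-(\ell-\ell_*)}\le Cn.$$
This gives the rank bound.

*Step 2: a semigroup.* Let $N_j$ be the number operator in coordinate $j$, so that $N_jH_\beta=\beta_jH_\beta$. Put
$$A=\sum_\ell w_\ell\sum_{j\in J_\ell}N_j^{1/4},\qquad T_t=e^{-tA}.$$
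By Bochner subordination,
$$T_tu(x)=\mathbb E\,u\Big(\big(e^{-\tau_j}x_j+\sqrt{1-e^{-2\tau_j}}\,\eta_j\big)_j\Big),$$
where the $\tau_j$ are positive $1/4$-stable variables and the $\eta_j$ are standard Gaussians, all independent. So $T_t$ is a symmetric Markov semigroup that does not increase Lipschitz constants.

By Stein's theorem [12, Chapter III], such a semigroup extends to an analytic family of contractions of $L^p$, $p\ge2$, on the sector $|\arg z|<\pi/p$. Cauchy's estimate on the disc $|z-t|\le t/p$ gives
$$\|(1+tA)^2T_t\|_{p\to p}\le5p^2.\tag{2}$$

*Step 3: Lipschitz functions decay slowly.* We claim that, for even $p$ and Lipschitz $u$,
$$\|u\|_p\le\|T_tu\|_p+Cp\,n^{-\alpha}t\operatorname{Lip}(u).\tag{3}$$

Almost everywhere, $\sum_{j\in J_\ell}|\partial_ju|\le2^{-\alpha\ell}\operatorname{Lip}(u)$. Therefore
$$\sum_\ell w_\ell\sum_{j\in J_\ell}|\partial_ju|\le Cn^{-\alpha}\operatorname{Lip}(u).\tag{4}$$

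Let $\xi\sim\gamma$. Obtain $\xi^{j,s}$ by replacing $\xi_j$ with $e^{-s}\xi_j+\sqrt{1-e^{-2s}}\,\eta_j$. For locally Lipschitz $v$,
$$\mathbb E|v(\xi)-v(\xi^{j,s})|\le C\min(\sqrt s,1)\,\mathbb E|\partial_jv|.\tag{5}$$
This is the Maurey–Pisier rotation argument. Integrate along $\xi_j\cos\theta+\eta_j\sin\theta$ for $0\le\theta\le\arccos e^{-s}$. At each $\theta$, position and velocity are independent standard Gaussians.

Put $\psi(y)=y|y|^{p-1}$. Considering equal and opposite signs separately gives
$$(y-z)(y^{p-1}-z^{p-1})\le2|\psi(y)-\psi(z)|.$$
Now use $N_j^{1/4}=c\int_0^\infty(1-e^{-sN_j})s^{-5/4}ds$, the exchangeability of $(\xi,\xi^{j,s})$, and (5) with $v=\psi\circ u$. We obtain
$$\langle N_j^{1/4}u,u^{p-1}\rangle\le C\int_0^\infty\mathbb E\big|\psi(u(\xi))-\psi(u(\xi^{j,s}))\big|\,\frac{ds}{s^{5/4}}\le Cp\,\mathbb E\big[|u|^{p-1}|\partial_ju|\big].$$
By (4),
$$\langle Au,u^{p-1}\rangle\le Cp\,n^{-\alpha}\operatorname{Lip}(u)\,\|u\|_p^{p-1}.$$
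Applied to $T_tu$, this says $\frac d{dt}\|T_tu\|_p\ge-Cp\,n^{-\alpha}\operatorname{Lip}(u)$. Integration proves (3).

*Step 4: iteration over scales.* Put
$$R_s=(1+sA)^{-1}=\int_0^\infty e^{-v}T_{sv}\,dv,\qquad B_s=1-R_s,\qquad a(s)=\|B_s^2f\|_p.$$
The function $B_s^2f$ is 4-Lipschitz, and
$$T_tB_s^2=(s/t)^2R_s^2\,(1+tA)^2T_t\,B_t^2.$$
Apply (3) to $B_s^2f$ with $t=10p^2s$, and use (2):
$$\frac{a(s)}s\le\frac12\,\frac{a(10p^2s)}{10p^2s}+Cp^3n^{-\alpha}.$$
Since $a\le4\|f\|_p$, iteration gives $a(s)\le Cp^3n^{-\alpha}s$.

Next,
$$1-T_s=\Big(\frac1s\int_0^sT_v\,dv+1-T_s\Big)B_s,$$
and the first factor has norm at most 3 on $L^p$. Taking $s=1/n$ gives
$$\|(1-T_{1/n})^2f\|_p\le Cp^3n^{-1-\alpha}.\tag{6}$$

*Step 5: truncation.* Part (a) follows from (6) with $p=2$, because $1-e^{-\lambda/n}\ge1-e^{-1}$ for $\lambda>n$.

For (b), let $f_1=(2T_{1/n}-T_{2/n})f$ and $g=\Pi_{pn}f_1$. The multiplier defining $f_1$ lies in $[0,1]$, so $\|g\|_2\le\|f\|_2$. The $L^p$ norm of $f-f_1$ is bounded by (6). Also, by (a),
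$$\|f_1-g\|_2\le2e^{-p}\|f-\Pi_nf\|_2\le Ce^{-p}n^{-1-\alpha}.$$
Apply Markov's inequality to both differences. ∎

**Proof of the upper bound in Theorem 3.** The series for $Z$ converges in $L^2$, since $\|\max_{j\in J_\ell}|\xi_j|\|_2\le C\sqrt{\ell+1}$. The value of $F$ at a partial sum is 1-Lipschitz for $\|\cdot\|_{(\alpha)}$. Step 1 holds unchanged with infinitely many levels. Take $V=\operatorname{ran}\Pi_n$ with $n$ a small multiple of $\log N$, apply (a) to the partial sums, and pass to the limit. The Lévy–Ciesielski series of Brownian motion satisfies the hypothesis with $\alpha=1/2$. ∎

## 3. The Euler scheme and midpoint displacement

In Sections 3–5 the equation belongs to $\mathcal S_{\rm ell}$, the integer $m$ is large, and
$$L=\log m,\qquad q=30L.$$

We use Rio's inequality [13], combined with Doob's. For martingale differences $\Delta_i$ and $r\ge2$,
$$\Big\|\max_k\Big|\sum_{i\le k}\Delta_i\Big|\Big\|_r\le C\sqrt r\,\Big(\sum_i\|\Delta_i\|_r^2\Big)^{1/2}.\tag{7}$$

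Fix $1\le k\le m$. Identify $x=(x_1,\dots,x_k)$, with $x_0=0$, with the piecewise linear path through the points $(j/m,x_j)$, held constant after time $k/m$. Write $\sigma_j(x)=\sigma(j/m,x)$, and similarly $b_j(x)$. Let $\mu=\mu_k$ be the law of the driftless Euler scheme
$$x_{j+1}=x_j+m^{-1/2}\sigma_j(x)\zeta_j,\qquad0\le j<k,$$
where the $\zeta_j$ are independent standard Gaussian vectors. Let $\mathcal F_j$ be generated by $\zeta_0,\dots,\zeta_{j-1}$.

### Haar coordinates

Put $G_1=\{0,k\}$. Obtain $G_{\ell+1}$ from $G_\ell$ by inserting the midpoint, rounded down, of every gap of length at least 2. These gaps, viewed as half-open integer intervals $I$, are the *nodes of level $\ell$*. Add a separate root node $[0,k)$ at level 0.

There are $k$ nodes and at most $CL$ nonempty levels. Level $\ell$ has at most $2^\ell$ nodes, and they are disjoint. If level $\ell\ge1$ is nonempty, every gap of $G_\ell$ has length at most $\lceil k2^{1-\ell}\rceil\le4k2^{-\ell}$.

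For the root, let $h_I\in\mathbb R^k$ be the constant unit vector. For any other node, let $h_I$ be a unit vector supported on $I$, constant on each of its two parts, with sum zero. The $h_I$ form an orthonormal basis. Put
$$c_I(x)=\sqrt m\sum_jh_I(j)(x_{j+1}-x_j),\qquad e_I(j)=m^{-1/2}\sum_{i<j}h_I(i).$$
Then $x=\sum_Ic_Ie_I$. The tent functions $e_I$ of level $\ell$ have disjoint supports and satisfy $\|e_I\|_\infty\le2\cdot2^{-\ell/2}$.

Let $x^\ell$ be the sum over levels below $\ell$. For $\ell\ge1$ it is the linear interpolation of $x$ on $G_\ell$.

Under $\mu$, (7) gives $\|c_I\|_q\le Cq$. We can therefore fix $R=Cq$ such that
$$\mu\big(\max_I|c_I|>R/(2\Lambda)\big)\le me^{-q}.\tag{8}$$

### The midpoint model

For a node $I$ of level $\ell$ with left endpoint $a$, define
$$s_I(y)=\begin{cases}\sigma_a(y),&2^\ell\ge R^2,\\\mathrm{Id},&2^\ell<R^2,\end{cases}\qquad S_I(x)=s_I(x^\ell).$$
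The matrix $S_I$ is determined by the coefficients of lower levels. Since $a$ is a grid point, it is also $\mathcal F_a$-measurable. The argument uses both facts.

Let $\nu$ be the law under which, given the lower levels, the $c_I$ of each level are independent with laws $N(0,S_IS_I^\top)$.

**Proposition 5.** We have $\mu\big(\log\frac{d\mu}{d\nu}>CL^5\big)\le e^{-q}$.

**Proof.** Work under $\mu$. For $j\in I$ put $E_{I,j}=S_I^{-1}\sigma_j-\mathrm{Id}$, which is $\mathcal F_j$-measurable. Then $S_I^{-1}c_I=z_I+u_I$, where
$$z_I=\sum_jh_I(j)\zeta_j,\qquad u_I=\sum_jh_I(j)E_{I,j}\zeta_j.$$
The map from normalised increments to $(c_I)$ is orthogonal, and $\sum_I|z_I|^2=\sum_j|\zeta_j|^2$. Hence
$$\log\frac{d\mu}{d\nu}=\sum_I\big(z_I\cdot u_I+\tfrac12|u_I|^2\big)+\sum_I\log|\det S_I|-\sum_j\log|\det\sigma_j|.$$

The matrix $(h_I(j)^2)_{I,j}$ is doubly stochastic. So the determinant terms together equal
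$$-\sum_I\sum_{j\in I}h_I(j)^2\log|\det(\mathrm{Id}+E_{I,j})|.$$
Both $\mathrm{Id}+E_{I,j}$ and its inverse have norm at most $\Lambda^2$. Thus the logarithm differs from $\operatorname{tr}E_{I,j}$ by at most $C\|E_{I,j}\|^2$, and
$$\Big|\log\frac{d\mu}{d\nu}\Big|\le\Big|\sum_I\Delta_I\Big|+\frac12\sum_I|u_I|^2+C\sum_I\sum_{j\in I}h_I(j)^2\|E_{I,j}\|^2,\tag{9}$$
where
$$\Delta_I=z_I\cdot u_I-\sum_{j\in I}h_I(j)^2\operatorname{tr}E_{I,j}.$$

Expand $z_I\cdot u_I$ into the terms $h_I(i)h_I(j)\,\zeta_i\cdot E_{I,j}\zeta_j$. For $i\ne j$, the conditional mean given $\mathcal F_{\max(i,j)}$ is zero. For $i=j$ it is $h_I(j)^2\operatorname{tr}E_{I,j}$. So the $\Delta_I$ of one level, ordered in time, are martingale differences.

Let $I$ have level $\ell$. We claim that
$$\big\|\,\|E_{I,j}\|\,\big\|_{2q}\le Cq\,2^{-\ell/2}.\tag{10}$$
If $2^\ell<R^2$, this holds because $E_{I,j}$ is bounded and $1\le R2^{-\ell/2}$. Otherwise let $\omega_\ell$ be the largest oscillation of $x$ over a closed gap of $G_\ell$. By (1),
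$$\|E_{I,j}\|\le C(2^{-\ell/2}+\omega_\ell).$$
By (7), the oscillation over one gap has $L^{2q}$ norm at most $Cq2^{-\ell/2}$. Taking the maximum over at most $m$ gaps costs a factor $m^{1/(2q)}\le2$. This proves (10).

Since $\zeta_j$ is independent of $E_{I,j}$, (7) and (10) give
$$\|u_I\|_{2q}\le Cq^22^{-\ell/2},\qquad\|\Delta_I\|_q\le Cq^{5/2}2^{-\ell/2}.$$
Apply (7) to the $\Delta_I$ of one level, and the triangle inequality to the other two terms of (9). One level contributes at most $Cq^3$, $Cq^4$ and $Cq^2$ to the three $L^q$ norms. Summing over levels gives $\|\log(d\mu/d\nu)\|_q\le Cq^5$. Markov's inequality finishes the proof. ∎

We also need a standard perturbation bound.

**Lemma 6.** Let $P$ and $Q$ be laws of a sequence of at most $m$ vectors in $\mathbb R^d$. Suppose that, given any history, the next vector has law $N(v,SS^\top)$ under $P$ and $N(0,S'S'^\top)$ under $Q$, where
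$$\|S'^{-1}\|\le K,\qquad|v|+\|S-S'\|\le Km^{-1/2}.$$
If $m$ is large in terms of $K$ and $d$, then $P(E)\le C_K\,Q(E)^{1/2}$ for every event $E$.

**Proof.** For the one-dimensional laws $N(v,1+\tau)$ and $N(0,1)$ with $|\tau|<1$, the second moment of the likelihood ratio is $(1-\tau^2)^{-1/2}e^{v^2/(1-\tau)}$. After a linear change of variables, each conditional second moment is therefore at most $e^{C_K/m}$. Integrating successively gives $\int(dP/dQ)^2dQ\le e^{C_K}$. Apply Cauchy–Schwarz. ∎

## 4. Approximating a functional of the Euler scheme

A *program* is a finite sequence of real constants, additions and multiplications, applied to the inputs and to earlier values. Put
$$\Gamma=m^{1/3}L^{47/3}.$$

**Proposition 7.** Let $F:(\mathbb R^d)^k\to[-\Lambda,\Lambda]$ be $\Lambda$-Lipschitz in the supremum norm. There are a program $\widehat F$ of length at most $e^{C\Gamma}$ and a Borel set $\Omega$ such that:

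- $\mu(\Omega^c)\le Cm^{-29}$;
- $|\widehat F-F|\le m^{-1/2}$ on $\Omega$;
- on $\Omega$, all inputs and values of the program are bounded by $\exp(m^C)$.

**Proof.** *Step 1: a Lipschitz parametrisation.* Let $\chi$ be the projection of $\mathbb R^d$ onto the ball of radius $R$. For $\xi=(\xi_I)_I$ define $\Phi^0=0$ and
$$\Phi^{\ell+1}(\xi)=\Phi^\ell(\xi)+\sum_{I\text{ of level }\ell}s_I(\Phi^\ell(\xi))\,\chi(\xi_I)\,e_I.$$
Let $\Phi$ be the final map. For two inputs $\xi,\xi'$, the distances $r_\ell=\|\Phi^\ell(\xi)-\Phi^\ell(\xi')\|_\infty$ satisfy
$$r_{\ell+1}\le\big(1+2\Lambda R2^{-\ell/2}\mathbf 1_{\{2^\ell\ge R^2\}}\big)r_\ell+2\Lambda2^{-\ell/2}\max_{I\text{ of level }\ell}|\xi_I-\xi_I'|.$$
The product of the factors in parentheses is at most $e^{8\Lambda}$. So all the $\Phi^\ell$ are $C$-Lipschitz for $\|\cdot\|_{(1/2)}$.

It follows that $f_*=F\circ\Phi$ and the entries of
$$f_I=s_I(\Phi^\ell)^{-1}\qquad(I\text{ of level }\ell)$$
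are bounded by $\Lambda$ and are $C$-Lipschitz. Each $f_I$ depends only on the levels below that of $I$.

*Step 2: polynomials.* Set
$$\delta=\frac{m^{-1/2}}{5\Lambda^3R}.$$
Let $p\asymp L^5$ be even, with a large constant fixed in Step 5. Choose a power of two $n\asymp p^2\delta^{-2/3}$ with a sufficiently large constant. Then $pn\le C\Gamma$.

Apply Proposition 4(b) to $f_*$ and to each entry of each $f_I$, in the variables on which it depends. We obtain polynomials $g_*$ and $g_I$, and a set $\mathcal B$ with $\gamma(\mathcal B)\le Cme^{-p}$, such that
$$|g_*-f_*|\le\delta\quad\text{and}\quad\|g_I-f_I\|\le\delta\ \text{ for all }I,\qquad\text{outside }\mathcal B.$$

The program first computes the $c_I(x)$. It then computes, level by level,
$$\widehat\xi_I=g_I(\widehat\xi\,)\,c_I(x),$$
and outputs $g_*(\widehat\xi\,)$. There are at most $Cm$ scalar polynomials. Each has at most $e^{Cpn}$ Hermite terms, of degree at most $m^C$. So the length is at most $e^{C\Gamma}$.

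*Step 3: a corrected recursion.* The $g_I$ are accurate only outside $\mathcal B$, and $\widehat\xi$ is not Gaussian. To handle this we introduce a second recursion, used only in the analysis. Put $\widetilde\xi_I=M_Ic_I(x)$, where
$$M_I=\begin{cases}g_I(\widetilde\xi\,),&\text{if }\|g_I(\widetilde\xi\,)-S_I(x)^{-1}\|\le m^{-1/2},\\S_I(x)^{-1},&\text{otherwise.}\end{cases}$$
The matrix $M_I$ depends only on lower levels. It satisfies $\|M_I\|\le2\Lambda$ and $\|M_I^{-1}-S_I\|\le Cm^{-1/2}$.

Define $\widetilde\nu$ in the same way as $\nu$, with $M_I^{-1}$ in place of $S_I$. Under $\widetilde\nu$, the vector $\widetilde\xi$ has law exactly $\gamma$. By Lemma 6,
$$\nu(\widetilde\xi\in\mathcal B)\le C(me^{-p})^{1/2}.\tag{11}$$

*Step 4: accuracy.* Let
$$\Omega=\{\widetilde\xi\notin\mathcal B\}\cap\{\max_I|c_I|\le R/(2\Lambda)\}.$$
On $\Omega$ we have $|\widetilde\xi_I|\le R$, so $\chi(\widetilde\xi_I)=\widetilde\xi_I$. We show by induction on the level that the first case in the definition of $M_I$ always applies, and that
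$$\rho_\ell:=\|\Phi^\ell(\widetilde\xi\,)-x^\ell\|_\infty\le\delta R\sum_{i<\ell}2^{-i/2}\le4\delta R.$$

We have $\rho_0=0$. Given the bound on $\rho_\ell$, every node of level $\ell$ satisfies
$$\|g_I(\widetilde\xi\,)-S_I^{-1}\|\le\delta+\Lambda^3\rho_\ell\le m^{-1/2}.$$
So the first case applies. Moreover,
$$\big|s_I(\Phi^\ell(\widetilde\xi\,))\widetilde\xi_I-c_I\big|=|f_I^{-1}(g_I-f_I)c_I|\le\delta R/2.$$
This gives $\rho_{\ell+1}\le\rho_\ell+\delta R2^{-\ell/2}$ and closes the induction.

Thus $\widehat\xi=\widetilde\xi$ on $\Omega$, and there
$$|g_*(\widehat\xi\,)-F(x)|\le\delta+4\Lambda\delta R\le m^{-1/2}.$$

The three-term recurrence shows that the normalised Hermite polynomial of degree $i$ is bounded by $(1+R)^i$ on $[-R,R]$. All Hermite coefficients are bounded by $\Lambda$, and $\|x\|_\infty\le CR$ on $\Omega$. This gives the bound $\exp(m^C)$ on the values of the program.

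*Step 5: probability.* By (8), Proposition 5 and (11),
$$\mu(\Omega^c)\le me^{-q}+e^{-q}+Ce^{CL^5}(me^{-p})^{1/2}.$$
The constants here do not depend on $p$. Taking $p$ to be a sufficiently large multiple of $L^5$ makes the right side at most $Cm^{-29}$. ∎

## 5. Upper bounds in Theorem 1

We need two routine lemmas. The first does not use ellipticity.

**Lemma 8.** Let $Y_0=0$ and $Y_{j+1}=Y_j+\widetilde b_j/m+\widetilde\sigma_j\Delta W_j$. Suppose that $\widetilde b_j,\widetilde\sigma_j$ are adapted and within $Cm^{-1/2}$ of $b_j(Y),\sigma_j(Y)$. Then
$$\mathbb E\sup_t|X_t-Y_{\lfloor mt\rfloor}|^2\le CL/m.$$

**Proof.** Let $\omega$ be the largest oscillation of $X$ over a grid interval. The coefficients are bounded, so the exponential martingale inequality and a union bound give $\mathbb E\omega^2\le CL/m$. On the $j$th interval, the coefficients of $X$ and $Y$ differ by at most
$$C\big(m^{-1/2}+\omega+\max_{i\le j}|X_{i/m}-Y_i|\big).$$
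Put $r_k=\mathbb E\max_{i\le k}|X_{i/m}-Y_i|^2$. Doob's inequality gives $r_k\le CL/m+(C/m)\sum_{j<k}r_j$. Apply Gronwall's lemma. ∎

**Lemma 9.** Suppose a program has at most $T$ inputs and steps, and its inputs and values are bounded by $M\ge2$ on a set $\Omega$. For $0<\eta<1$, some ReLU network of size at most $CT^2\log(M/\eta)$ approximates all its values within $\eta$ on $\Omega$. The network respects the program's dependence on its inputs. Its weights and biases lie in $\{0,\pm\frac12,\pm1,\pm2\}$.

**Proof.** We use Yarotsky's construction [14]. If $g$ is the tent map, then $x-\sum_{i=1}^N4^{-i}g^{\circ i}(x)$ is within $4^{-N}$ of $x^2$ on $[0,1]$. Polarisation and repeated doubling and halving give multiplication on $[-2M,2M]^2$ to accuracy $\tau$, with size $O(\log(M/\tau))$ and the stated weights. Binary expansions give the constants at the same cost.

One step turns a maximal error $e\le1$ into an error of at most $3Me+\tau$. So $\tau=\eta(4M)^{-T}$ suffices. ∎

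**Size.** Apply Proposition 7, with $k=j$, to every entry of $b_j$ and $\sigma_j$ for $1\le j<m$. At $j=0$ the coefficients are constants. This gives programs $\widehat b_j,\widehat\sigma_j$ that are accurate to $Cm^{-1/2}$ on sets $\Omega_j$ with $\mu_j(\Omega_j^c)\le Cm^{-29}$.

Let $\widehat Y$ be the Euler scheme with coefficients $\widehat b_j,\widehat\sigma_j$. It is a causal program of length at most $e^{C\Gamma}$ in the inputs $\Delta W_j$.

Let $Y$ be the scheme that uses $\widehat b_j,\widehat\sigma_j$ when $(Y_1,\dots,Y_j)\in\Omega_j$, and uses $b_j,\sigma_j$ otherwise. Lemma 8 applies to $Y$. Lemma 6, applied to the normalised increments, compares the law of $Y$ with $\mu_m$:
$$\mathbb P\big((Y_1,\dots,Y_j)\notin\Omega_j\text{ for some }j\big)\le Cm^{-14}.$$
By (7), the probability that some $|Y_j|$ or $|\Delta W_j|$ exceeds $m$ is also at most $Cm^{-14}$. Outside these events, $\widehat Y=Y$ and all values of the program are bounded by $\exp(m^C)$.

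Apply Lemma 9 with $\eta=1/m$, and clip the outputs to $[-m,m]^d$. By Cauchy–Schwarz, the exceptional events contribute at most $Cm^2m^{-7}$ to the squared error. We obtain a causal network of size $S\le e^{C\Gamma}$ and squared error at most $CL/m$.

Take $m\asymp\varepsilon^{-2}\log(1/\varepsilon)$. Then $\Gamma\asymp\varepsilon^{-2/3}\log^{16}(1/\varepsilon)$, as required.

**Samples.** Let $\mathcal N$ be the set of $m$-step causal networks of size at most $S$, with the weights of Lemma 9 and outputs in $[-m,m]^d$. This set does not depend on the equation, and $\log|\mathcal N|\le CS\log S$.

Given $N$ training pairs, minimise over $\mathcal N$ the empirical mean of the loss
$$\min\big(4dm^2,\ \sup_t|X_t-Y_{\lfloor mt\rfloor}|^2\big).$$
The truncation changes each expected loss by at most $4\,\mathbb E[\|X\|_\infty^2;\|X\|_\infty>m]\le C/m$. By Hoeffding's inequality and a union bound, the minimiser has mean squared error at most
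$$CL/m+Cm^2\sqrt{S\log S/N}.$$
Take $N=\lceil m^6S\log S\rceil\le e^{C\Gamma}$. ∎

## 6. Lower bounds in Theorems 1 and 3

Superscript $(1)$ denotes the first coordinate. Let $F$ be bounded by 1, be 1-Lipschitz, and depend only on the path on $[0,\frac12]$. The drift
$$b(t,x)=(t-\tfrac12)_+\,F(x)\,(1,0,\dots,0)\tag{12}$$
satisfies (1) with constant 1. With $\sigma=\mathrm{Id}$, we have $X=W$ on $[0,\frac12]$ and $X_1^{(1)}=W_1^{(1)}+F(W)/8$.

For $1\le i\le n$ put
$$\xi_i=\sqrt{2n}\,\big(x^{(1)}_{i/2n}-x^{(1)}_{(i-1)/2n}\big).$$
Under Wiener measure these are independent standard Gaussians. For $\theta:\{\pm1\}^n\to\{\pm1\}$ define
$$F_\theta(x)=\frac{\theta(\operatorname{sgn}\xi)}{3\sqrt n}\,\min\big(1/n,|\xi_1|,\dots,|\xi_n|\big).$$
This function vanishes on the boundaries of the orthants, and it is 1-Lipschitz.

The event $E=\{\min_i|\xi_i|\ge1/n\}$ has probability at least $1-\sqrt{2/\pi}>1/5$. It is independent of the signs. On $E$,
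$$F_\theta/8=a\,\theta(\operatorname{sgn}\xi),\qquad a=n^{-3/2}/24.$$

**Widths.** Write $F_\theta=\sum_s\theta(s)\phi_s$, where $\phi_s$ is supported on the orthant $s$. The $\phi_s$ are orthogonal and have equal norms. If $\dim V\le2^{n-1}$, Bessel's inequality gives
$$\operatorname{avg}_\theta\operatorname{dist}(F_\theta,V)^2=\sum_s\operatorname{dist}(\phi_s,V)^2\ge\tfrac12\sum_s\|\phi_s\|_2^2\ge cn^{-3}.$$
This completes the proof of Theorem 3.

**Samples.** Choose $\theta$ uniformly at random. Each training pair reveals at most one value of $\theta$. If $N\le2^{n-1}$, then with probability at least $1/10$ a fresh path lies in $E$ and in an unseen orthant. Every estimator therefore has average squared error at least $a^2/10$. Taking $n$ to be a small multiple of $\varepsilon^{-2/3}$ gives the lower bound on $\mathrm{Samp}$.

**Size.** Choose $n\asymp\varepsilon^{-2/3}$ with $\varepsilon^2\le a^2/80$. Suppose that for each $\theta$ some network of size at most $S$, with Wiener integrals as inputs, approximates $X_1^{(1)}$ within $\varepsilon$. Subtract $W_1^{(1)}$ from its output.

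Each input is the sum of a linear function of $\xi$ and a Gaussian remainder, and the remainders are jointly independent of $\xi$. By Fubini's theorem we can fix the remainders without increasing the error. This yields a network $G_\theta$ on $\mathbb R^n$, with at most $C(S+n)$ nodes, such that
$$\|G_\theta-F_\theta/8\|_2\le\varepsilon.$$

Average over $\theta$ and over $(|\xi_i|)_i$, conditionally on $E$. We find $u\in[1/n,\infty)^n$ such that the fraction of $s\in\{\pm1\}^n$ with
$$\operatorname{sgn}G_\theta(s_1u_1,\dots,s_nu_n)\ne\theta(s)$$
has average over $\theta$ at most $5\varepsilon^2/a^2\le1/16$. For at least half of all $\theta$, this fraction is at most $1/8$.

By Hoeffding's inequality, a single sign pattern is that close to at most a fraction $e^{-c2^n}$ of all $\theta$. So the networks realise at least $\frac12e^{c2^n}$ sign patterns on these $2^n$ points.

All these networks fit into one fully connected acyclic architecture. It has $O((S+n)^2)$ parameters and is evaluated by $O((S+n)^2)$ arithmetic operations and comparisons. By Goldberg and Jerrum [15], the VC dimension is at most a constant times the product of these two numbers. Sauer's lemma now gives $n(S+n)^4\ge c2^n$. Hence $S\ge e^{cn}$ for large $n$, which completes the proof of Theorem 1. ∎

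## 7. Proof of Theorem 2

### Lower bound for $\mathcal S_{\rm ell}$

Divide $[0,\frac12]$ into $n$ equal intervals. For $\theta\in\{\pm1\}^n$, let
$$v_\theta(t)=\theta_i\sqrt n\,\operatorname{dist}\big(t,\tfrac1{2n}\mathbb Z\big)$$
on the $i$th interval, and let $v_\theta=0$ after time $\frac12$. Then $|v_\theta|\le\frac14$ and $|v_\theta(t)-v_\theta(s)|\le|t-s|^{1/2}$.

Take $\sigma=(1+v_\theta)\mathrm{Id}$ and the drift (12), with $F$ equal to one of
$$0,\qquad n^{-1}\cos\big(nx^{(1)}_{1/2}\big),\qquad n^{-1}\sin\big(nx^{(1)}_{1/2}\big).$$
These equations belong to $\mathcal S_{\rm ell}$. Suppose $V$ approximates all their terminal values within $\varepsilon$. Taking differences shows that each unit vector
$$u_\theta=\exp\Big(\mathrm in\int_0^{1/2}(1+v_\theta)\,dW^{(1)}\Big)$$
is within $32n\varepsilon$ of the complexification of $V$. Choose $n=\lfloor1/(64\varepsilon)\rfloor$, so that this distance is at most $\frac12$.

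If $\theta$ and $\theta'$ differ in $r$ places, then
$$\langle u_\theta,u_{\theta'}\rangle=\exp\big(-\tfrac12n^2\|v_\theta-v_{\theta'}\|_2^2\big)=e^{-r/48}.$$
The Gram matrix therefore has norm $(1+e^{-1/48})^n$. With $P_V$ the orthogonal projection,
$$\tfrac34\,2^n\le\sum_\theta\|P_Vu_\theta\|_2^2\le(1+e^{-1/48})^n\dim V.$$
So $\dim V\ge e^{c/\varepsilon}$ for small $\varepsilon$.

### Upper bound for $\mathcal S$

Let $n=2^{\ell_*}$ and $m=n^3$. Mollify each $b_j$ and $\sigma_j$ in the variables $x_1,\dots,x_j$ at scale $m^{-1/2}$. This preserves their bounds and Lipschitz constants. By Lemma 8, the resulting Euler scheme $Y$ satisfies $\|Y_m-X_1\|_2\le C/n$.

Use the Haar basis with $k=m$. View $Y_m$ as a function of the independent standard Gaussian vectors $z_I=\sqrt m\sum_jh_I(j)\Delta W_j$. We claim that
$$\sum_{I\text{ of level }\ell}\mathbb E\|\nabla_{z_I}Y_m\|^2\le C2^{-\ell}.\tag{13}$$

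Fix a level $\ell$ and a coordinate vector $v\in\mathbb R^d$. Let $U_k^I$ be the derivative of $Y_k$ with respect to $z_I$ in direction $v$. Collect these derivatives, over the nodes of level $\ell$, into one Euclidean vector $U_k$. Then
$$U_k=Q_k+\sum_{j<k}\big(Db_j[U]/m+D\sigma_j[U]\,\Delta W_j\big),\qquad Q_k^I=m^{-1/2}\sum_{j<k}h_I(j)\sigma_jv.$$
Every entry $\phi$ of $b_j$ or $\sigma_j$ satisfies $\sum_{i\le j}|\nabla_{x_i}\phi|\le\Lambda$. Hence $Db_j[U]$ and $D\sigma_j[U]$ have Euclidean norm at most $C\max_{i\le j}|U_i|$.

We always have $|Q_k^I|\le C2^{-\ell/2}$, and at most one node of the level has $k$ in its interior. If $I$ starts at or after $k$, then $Q_k^I=0$. If a non-root node $I$ with left endpoint $a$ has ended by time $k$, then $\sum_jh_I(j)=0$ gives
$$Q_k^I=m^{-1/2}\sum_{j\in I}h_I(j)(\sigma_j-\sigma_a)v.$$
This does not depend on $k$, and by (1) and (7) its $L^2$ norm is at most $C2^{-\ell}$. Thus $\mathbb E\max_k|Q_k|^2\le C2^{-\ell}$. Doob's inequality and Gronwall's lemma prove (13).

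Now set $w_\ell'=2^{\ell-\ell_*-|\ell-\ell_*|/2}$. For a Hermite multi-index $\beta$, put $\lambda_\beta'=\sum_\ell w_\ell'|\beta|_\ell$, where $|\beta|_\ell$ is its total degree in level $\ell$. By (13), the Hermite coefficients $y_\beta$ of $Y_m$ satisfy
$$\sum_\beta\lambda_\beta'|y_\beta|^2\le C\sum_\ell w_\ell'2^{-\ell}\le C/n.$$
Discarding the terms with $\lambda_\beta'>n$ therefore costs at most $C/n$ in $L^2$. The number of remaining terms is at most
$$e^n\prod_\ell\big(1-e^{-w_\ell'}\big)^{-d2^\ell}\le e^{Cn}.$$
They span a space that does not depend on the equation. Take $n\asymp1/\varepsilon$. ∎

## 8. What remains open

Theorem 1 determines the exponent $2/3$ but leaves a logarithmic gap, which I have not optimised. Its upper bounds use ellipticity, and I do not know whether the exponent is still $2/3$ for degenerate equations.
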